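\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sg}[1]{\mathfrak{S}_{#1}}
\newcommand{\HW}{\mathrm{H}W}
\newcommand{\HS}[1]{\mathrm{H}\mathfrak{S}_{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ls}{\overline{s}}
\newcommand{\act}{\cdot}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[The structure theorem for Hecke group algebras]
{A short proof of the structure theorem\\ for Hecke group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

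\begin{abstract}
  The Hecke group algebra of a finite Coxeter group is generated by the
  simple reflections and the sorting operators, acting together on the span
  of the group. Hivert and Thiéry proved that it consists of all the
  operators which preserve left antisymmetries, and gave a basis indexed by
  the pairs of elements with no common descent. We obtain both results at
  once, by an elimination of shortest terms which expands any such operator
  on this basis. The proof computes no dimension and holds over every
  commutative ring. The projective and simple modules and the Cartan matrix
  are then deduced.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When two algebras have bases indexed by the same set, their right regular
representations live on the same space, and one may ask what they generate
together. For the algebra of the symmetric group and its $0$-Hecke algebra,
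the outcome is the algebra
\begin{equation}
  \HS{n}:=\langle \sigma_1,\dots,\sigma_{n-1},\ \pi_1,\dots,\pi_{n-1}\rangle
  \subseteq \End(\CC\sg{n})
\end{equation}
of Hivert and Thiéry~\cite{HT06}. Here $\sigma_i$ exchanges the letters in
positions $i$ and $i+1$ of a permutation, and $\pi_i$ sorts them
decreasingly. Their structure theorem~\cite[Theorems 3.1 and 3.2]{HT06}, on
which the representation theory rests, says that $\HS{n}$ is the algebra of
all operators preserving left antisymmetries, and that it has the basis
\begin{equation}
  B_n:=\{\sigma\pi_\tau \mid \Des(\sigma)\cap\Des(\tau^{-1})=\emptyset\}\,.
\end{equation}
Its dimension is thus the number $h_n=1,3,19,211,\dots$ of pairs of
permutations with no common descent.

The proof in~\cite{HT06} traps this dimension between two bounds. A first
triangularity argument shows that $B_n$ is free. The preservation of
antisymmetries is then written as a system of linear equations on matrix
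entries; $n!^2-h_n$ of them are selected, and a second triangularity argument
shows that they are independent. The theorem was extended to finite Coxeter
groups in~\cite{HT09} and used in~\cite{HST09} to present the algebra as a
quotient of an affine Hecke algebra. An analogue for intervals of the weak
order appears in~\cite[Theorem 6.17]{HST13}. To our knowledge, the later
proofs also proceed by comparing dimensions.

\bigskip

The purpose of this note is to replace the two bounds by a single step. Let
$f$ preserve antisymmetries, and let $\tau$ be a shortest permutation
occurring in its image. We observe that the column $\tau$ of the matrix of
$f$ is constant on the cosets of a Young subgroup, and that the operators
$\sigma\pi_\tau$ of $B_n$ supply exactly the indicator functions of these
cosets. So this column can be cleared, in one and only one way. Repeating
this proves spanning, freeness and the characterization together. The
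selection of equations, the proof of their independence and the count of
dimensions all disappear, and with them the need for a ground field.

From~\cite{HT06} we keep two elementary properties of the generators, which
are reproved in Lemma~\ref{lemma.basic}. Elimination at a minimal element of
the support is itself a familiar device, used for instance in equivariant
Schubert calculus~\cite{KT03}.

Section~\ref{section.background} fixes the notation. We treat all finite
Coxeter groups, since this does not lengthen the argument. In
Section~\ref{section.main} we prove the structure theorem, and then recover
the projective modules, the simple modules, and the Morita equivalence with
the incidence algebra of the boolean lattice. No result
of~\cite{HT06,HT09,HST09,HST13} is assumed.

\section{Background}
\label{section.background}

\subsection{Coxeter groups and descents}

Let $(W,S)$ be a finite Coxeter system with length function $\ell$. The case
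of~\cite{HT06} is $W=\sg{n}$ and $S=\{\sigma_1,\dots,\sigma_{n-1}\}$, where
$\ell$ counts inversions. For $s\in S$ and $\mu\in W$, the lengths of $s\mu$
and $\mu s$ are $\ell(\mu)\pm1$. The \emph{descents} and \emph{recoils} of
$\mu$ form the sets
\begin{equation}
  \Des(\mu):=\{s \mid \ell(\mu s)<\ell(\mu)\}\,,\qquad
  \Rec(\mu):=\Des(\mu^{-1})=\{s \mid \ell(s\mu)<\ell(\mu)\}\,.
\end{equation}
Write $W_J$ for the subgroup generated by $J\subseteq S$. We use two textbook
facts~\cite[\S1.10 and \S5.5]{Hum}. The reduced words of an element of $W_J$
have all their letters in $J$. Each coset $\sigma W_J$ contains exactly one
element with no descent in $J$, and all its other elements are longer.

\subsection{Left and right sorting operators}

Let $\K$ be a nonzero commutative ring, and $\K W$ the free module with basis
$W$. Operators act on the right, so that $v\act fg=(v\act f)\act g$. The
matrix of an operator $f$ is defined by
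$\mu\act f=\sum_\nu f_{\mu,\nu}\,\nu$, and its \emph{column $\nu$} is the
function $\mu\mapsto f_{\mu,\nu}$. Each $s\in S$ gives four operators:
\begin{equation}
  \begin{aligned}
    \mu\act s &:=\mu s\,, &\qquad
    \mu\act\pi_s &:=\text{the longer of $\mu$ and $\mu s$}\,,\\
    \mu\act\ls &:=s\mu\,, &
    \mu\act\lambda_s &:=\text{the longer of $\mu$ and $s\mu$}\,.
  \end{aligned}
\end{equation}
For $\tau\in W$, let $\pi_\tau$ be the product of the $\pi_s$ along a reduced
word for $\tau$, so that $1\act\pi_\tau=\tau$. The choice of the word does
not matter, as~\eqref{eq.left} below shows.

The group algebra and the $0$-Hecke algebra being associative, their left and
right multiplications commute~\cite[\S\S7.1--7.2]{Hum}:
\begin{equation}
  \label{eq.commute}
  \ls\,t=t\,\ls \qquad\text{and}\qquad \lambda_s\pi_t=\pi_t\lambda_s
  \qquad\text{for all $s,t\in S$.}
\end{equation}
For $\sg{n}$, the second identity is checked as follows. One operator puts
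the letters $j,j+1$ in decreasing order, and the other does so for the
letters in positions $i,i+1$. If these are the same two letters, both
products just sort them. If not, neither exchange affects the comparison
which triggers the other, and the two exchanges commute.

\section{The algebra $\HW$}
\label{section.main}

\begin{definition}
  The \emph{Hecke group algebra} $\HW$ is the subalgebra of $\End(\K W)$
  generated by the operators $s$ and $\pi_s$, for $s\in S$.
\end{definition}

\subsection{Basic properties of $\HW$}

Call $v=\sum_\mu v_\mu\,\mu$ \emph{left $s$-antisymmetric} if
$v_{s\mu}=-v_\mu$ for all $\mu$, and let $A_s$ be the module of these
vectors. Looking at one pair $\{\mu,s\mu\}$ at a time, one sees that
\begin{equation}
  \label{eq.As}
  A_s=\im(1-\ls)=\ker(1+\ls)=\ker\lambda_s\,.
\end{equation}

\begin{lemma}
  \label{lemma.basic}
  (a) Every operator in $\HW$ maps each $A_s$ into itself.

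  (b) If $\mu\in W_{\Rec(\tau)}$, then $\mu\act\pi_\tau=\tau$. Otherwise
  $\mu\act\pi_\tau$ is longer than $\tau$.
\end{lemma}

\begin{proof}
  (a) By~\eqref{eq.commute}, $t$ preserves $\ker(1+\ls)$ and $\pi_t$
  preserves $\ker\lambda_s$.

  (b) Take a reduced word $\mu=t_1\cdots t_k$. Then
  $\mu=1\act\lambda_{t_k}\cdots\lambda_{t_1}$, and~\eqref{eq.commute} gives
  \begin{equation}
    \label{eq.left}
    \mu\act\pi_\tau=\tau\act\lambda_{t_k}\cdots\lambda_{t_1}\,.
  \end{equation}
  Each $\lambda_t$ fixes or lengthens an element, and it fixes $\tau$ exactly
  when $t\in\Rec(\tau)$. So the result is $\tau$ if all the $t_i$ lie in
  $\Rec(\tau)$, and is longer otherwise.
\end{proof}

\subsection{A basis of the antisymmetry-preserving operators}

For $W=\sg{n}$ and $\K=\CC$, the next two statements are Theorems 3.1 and 3.2
of~\cite{HT06}.

\begin{theorem}
  \label{theorem.basis}
  The $\K$-module $\HW$ is free, with basis the family
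  \begin{equation}
    B:=\{\sigma\pi_\tau \mid \sigma,\tau\in W,\
    \Des(\sigma)\cap\Rec(\tau)=\emptyset\}\,.
  \end{equation}
\end{theorem}

\begin{theorem}
  \label{theorem.characterization}
  An operator $f$ belongs to $\HW$ if and only if it maps each $A_s$ into
  itself; by~\eqref{eq.As}, this means that $(1-\ls)f(1+\ls)=0$ for all
  $s\in S$.
\end{theorem}

\begin{proof}[Proof of both theorems]
  Let $\A$ be the module of the operators which preserve every $A_s$. Since
  $B\subseteq\HW\subseteq\A$ by Lemma~\ref{lemma.basic}(a), it is enough to
  show that $B$ is a basis of~$\A$.

  Let $\A_d$ consist of those $f\in\A$ whose image involves no element of
  length less than~$d$. Thus $\A_0=\A$, and $\A_d=0$ for $d$ large. Let $B_d$
  consist of the $\sigma\pi_\tau\in B$ with $\ell(\tau)=d$; it lies in $\A_d$
  by Lemma~\ref{lemma.basic}(b). By descending induction on $d$, it suffices
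  to prove that \emph{each $f\in\A_d$ is congruent modulo $\A_{d+1}$ to
  exactly one linear combination of $B_d$}.

  Fix $\tau$ of length $d$, and put $J:=\Rec(\tau)$. For $s\in J$ and
  $\mu\in W$, the vector $(\mu-s\mu)\act f$ is $s$-antisymmetric. It does not
  involve $s\tau$, which has length $d-1$, so it does not involve $\tau$
  either. Hence $f_{\mu,\tau}=f_{s\mu,\tau}$: the column $\tau$ of $f$ is
  constant on each coset $W_J\,\mu$.

  By Lemma~\ref{lemma.basic}(b), the column $\tau$ of $\sigma\pi_\tau$ is the
  indicator function of the coset $W_J\,\sigma^{-1}$, and its other columns
  indexed by elements of length $d$ are zero. As $\sigma$ runs through the
  elements with no descent in $J$, each coset is obtained exactly once.
  Therefore
  \begin{equation}
    \label{eq.step}
    f-\sum_{\sigma\pi_\tau\in B_d}c_{\sigma,\tau}\,\sigma\pi_\tau
    \ \in\ \A_{d+1}
  \end{equation}
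  holds if and only if $c_{\sigma,\tau}=f_{\sigma^{-1},\tau}$ for all
  $\sigma\pi_\tau\in B_d$.
\end{proof}

The proof is also an algorithm: to expand an operator on $B$,
apply~\eqref{eq.step} for $d=0,1,\dots$, reading the coefficients off the
matrix of the current remainder.

\begin{example}
  In $\HS{3}$, the operator $f=\pi_2\sigma_1$ acts by
  \[
    123,\,132\mapsto 312\,,\qquad
    312,\,321\mapsto 231\,,\qquad
    213,\,231\mapsto 321\,,
  \]
  so it lies in $\A_2$. Its columns $312$ and $231$ are cleared by
  $\pi_2\pi_1$ and $\sigma_1\sigma_2\pi_1\pi_2$ respectively, and the
  remainder sends every permutation to $-321$. We recover one of the
  relations listed in~\cite[Section 3.1]{HT06}:
  \[
    \pi_2\sigma_1=\pi_2\pi_1+\sigma_1\sigma_2\pi_1\pi_2-\pi_1\pi_2\pi_1\,.
  \]
\end{example}

\subsection{The representation theory of $\HW$}

Assume now that $\K$ is a field. We derive Theorems 3.3--3.5 of~\cite{HT06}
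from Theorem~\ref{theorem.characterization}. This last part is included for
completeness: the vectors $v_\sigma$ come from~\cite{HT06}, and the
description by matrix units from~\cite{HT09}. We index modules by subsets of
$S$, which for $\sg{n}$ are the descent sets of the compositions of $n$.

For $I\subseteq S$ and $\sigma\in W$, set
\begin{equation}
  P_I:=\bigcap_{s\notin I}A_s
  \qquad\text{and}\qquad
  v_\sigma:=\sum_{\nu\in W_{S\setminus\Rec(\sigma)}}
  (-1)^{\ell(\nu)}\,\nu\sigma\,.
\end{equation}
Since $v_\sigma$ is $\sigma$ plus longer terms, the $v_\sigma$ form a basis
of $\K W$. Let $e_{\sigma,\tau}$ send $v_\sigma$ to $v_\tau$ and the other
vectors of this basis to zero, and put $p_\sigma:=e_{\sigma,\sigma}$.

The $|W|/2$ vectors $v_\sigma$ with $s\notin\Rec(\sigma)$ belong to $A_s$,
which has dimension $|W|/2$, so they span it. Consequently $P_I$ has basis
$\{v_\sigma\mid\Rec(\sigma)\subseteq I\}$, and
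Theorem~\ref{theorem.characterization} becomes
\begin{equation}
  \label{eq.units}
  \HW=\bigoplus_{\Rec(\sigma)\supseteq\Rec(\tau)}\K\,e_{\sigma,\tau}\,.
\end{equation}
For each $I$, choose $\alpha_I$ with recoil set $I$, for example the longest
element of $W_I$.

\begin{theorem}
  (a) The $p_\sigma$ are primitive orthogonal idempotents of $\HW$ with sum
  $1$, and $p_\sigma\HW\simeq P_{\Rec(\sigma)}$. Up to isomorphism, the $P_I$
  are the indecomposable projective modules, each listed once.

  (b) The space $\Hom(P_I,P_J)$ has dimension $1$ if $I\subseteq J$, and is
  zero otherwise.

  (c) Up to isomorphism, the quotients $P_I/\sum_{J\subsetneq I}P_J$ are the
  simple modules, each listed once. The images of the $v_\sigma$ with
  $\Rec(\sigma)=I$ form a basis of this quotient.

  (d) For $e:=\sum_I p_{\alpha_I}$, the algebra $e\,\HW e$ is isomorphic to
  the incidence algebra of the lattice of subsets of $S$, and is Morita
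  equivalent to $\HW$.
\end{theorem}

\begin{proof}
  By~\eqref{eq.units}, the $p_\sigma$ lie in $\HW$. They are orthogonal with
  sum $1$, and primitive because they have rank one. The module map
  $f\mapsto v_\sigma\act f$ sends the basis $(e_{\sigma,\tau})_\tau$ of
  $p_\sigma\HW$ to the basis $(v_\tau)_\tau$ of $P_{\Rec(\sigma)}$. Hence
  $\Hom(P_I,P_J)\simeq P_J\act p_{\alpha_I}$, which is $\K v_{\alpha_I}$ if
  $I\subseteq J$ and zero otherwise. This gives (b), shows that the $P_I$ are
  pairwise non-isomorphic, and completes (a).

  If a vector of $P_I$ involves some $v_\sigma$ with $\Rec(\sigma)=I$, then
  applying the $e_{\sigma,\tau}$ shows that it generates $P_I$. The remaining
  vectors form the submodule $\sum_{J\subsetneq I}P_J$, which is therefore
  the unique maximal one. So (c) follows from (a).

  Finally, $e\,\HW e$ has basis $(e_{\alpha_I,\alpha_J})_{I\supseteq J}$, and
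  these matrix units multiply like the pairs $(S\setminus I,S\setminus J)$ in
  the incidence algebra. By (a), $e\,\HW\simeq\bigoplus_I P_I$ is a
  projective generator, whence (d).
\end{proof}

\begin{thebibliography}{HST13}

\bibitem[HST09]{HST09}
F.~Hivert, A.~Schilling and N.~M. Thiéry,
\emph{Hecke group algebras as quotients of affine Hecke algebras at level~$0$},
J. Combin. Theory Ser. A \textbf{116} (2009), 844--863; arXiv:0804.3781.

\bibitem[HST13]{HST13}
F.~Hivert, A.~Schilling and N.~M. Thiéry,
\emph{The biHecke monoid of a finite Coxeter group and its representations},
Algebra Number Theory \textbf{7} (2013), 595--671; arXiv:1012.1361.

\bibitem[HT06]{HT06}
F.~Hivert and N.~M. Thiéry,
\emph{Representation theories of some towers of algebras related to the
symmetric groups and their Hecke algebras},
Proceedings of FPSAC 2006, San Diego.

\bibitem[HT09]{HT09}
F.~Hivert and N.~M. Thiéry,
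\emph{The Hecke group algebra of a Coxeter group and its representation
theory},
J. Algebra \textbf{321} (2009), 2230--2258; arXiv:0711.1561.

\bibitem[Hum90]{Hum}
J.~E. Humphreys,
\emph{Reflection groups and Coxeter groups},
Cambridge Studies in Advanced Mathematics 29, Cambridge University Press, 1990.

\bibitem[KT03]{KT03}
A.~Knutson and T.~Tao,
\emph{Puzzles and (equivariant) cohomology of Grassmannians},
Duke Math. J. \textbf{119} (2003), 221--260; arXiv:math/0112150.

\end{thebibliography}

\end{document}
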